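\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,bm}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bq}{{\bm q}}
\newcommand{\br}{{\bm r}}
\newcommand{\ba}{{\bm a}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\avg}[1]{\overline{#1}}
\newcommand{\xp}[1]{\langle #1\rangle}
\newcommand{\rhos}{\rho_\text{s}}
\newcommand{\nc}{n_\text{c}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Exact Josephson relation for disordered lattice bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Josephson relation for the disordered Bose-Hubbard model in a
symmetry-breaking field. It holds in every single sample, for any repulsion,
disorder strength, temperature and dimension, with an error bound independent of
system size. Its superfluid density is the one given by the transverse current
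response. If the field is removed before the momentum tends to zero, the known
ensemble-averaged relation fails for two-dimensional condensates, because the
propagator is infinite at arbitrarily small nonzero momenta. If the field is
removed together with the squared momentum, Josephson's value is a lower bound on
the propagator, which sharpens Bogoliubov's $1/k^2$ theorem.
\end{abstract}

\maketitle

\paragraph{Introduction:---}
The order parameter $\psi$ of a Bose fluid is a one-particle amplitude, whereas
its superfluid density $\rhos$ measures the response of a current. Josephson
\cite{Josephson1966} found that the static single-particle Green's function $G$
connects the two. M\"uller \cite{Mueller2015} extended this connection to random
potentials, in the form
\be\label{mueller}
\frac{|\avg{\psi}|^2}{\rhos}=-\lim_{\bk\to0}k^2\,\avg{G(\bk,0)} .
\ee
The overbar is the ensemble average. We set $\hbar=1$ and measure $\rhos$ as a
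phase stiffness, which in the continuum is the superfluid mass density divided by
$m^2$. The lesson of \eqref{mueller} is that the coherent density
$|\avg{\psi}|^2$ enters, rather than the full condensate density
$\nc=\avg{|\psi|^2}$.

The derivation of \eqref{mueller} follows Baym \cite{Baym1969}. It introduces
$\rhos$ as the ratio of a longitudinal current to a phase gradient, and it
presumes that the limit exists. That this ratio equals the superfluid density of
the transverse response was checked in Bogoliubov theory, to second order in the
disorder \cite{Mueller2015}. The transverse calculation has since been carried to
finite temperature at the same order \cite{Mueller2026}. For clean systems there
is a diagrammatic derivation \cite{Holzmann2007}, and a finite-field counterpart
is known from the effective theory of pions \cite{Son2002}. The spin-wave decay
itself has been proved for the classical Villain model at low temperature
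\cite{Dario2020}. We know of no published nonperturbative proof of a Josephson
relation for an interacting disordered Bose fluid.

Here we give one for lattice bosons. It requires neither an ensemble average nor a
hydrodynamic assumption, but it does require care with the symmetry-breaking
field, without which \eqref{mueller} can be false. We begin with the relation and
two companion results, go on to their proofs, and close with a comparison to
perturbation theory.

\paragraph{Josephson relation for a single sample:---}
On a periodic cubic lattice of $L^d$ sites, with bonds $e=(x,x')$ oriented along
the axes, consider
\begin{align}
H={}&-\sum_e t_e\,(b_x^\dagger b_{x'}+b_{x'}^\dagger b_x)\nonumber\\
&+\sum_x\Big[\frac U2 n_x(n_x-1)+V_xn_x-h\sigma_x\Big].\label{H}
\end{align}
Here $b_x=\sigma_x+i\phi_x$ with $\sigma_x,\phi_x$ Hermitian, and $V_x$ includes
the chemical potential. We assume only that $U>0$, $0\le t_e\le t$, $|V_x|\le W$,
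$0<h\le1$, and that the inverse temperature obeys $\beta\ge\beta_0>0$. The letters
$C,c$ denote positive constants that depend only on $d,U,t,W,\beta_0$. All bounds
are therefore uniform in the sample and its size, and they extend to zero
temperature.

Write $\xp{X;Y}=\xp{XY}-\xp X\xp Y$ and
$(X,Y)=\int_0^\beta\rmd\tau\,\xp{X(\tau);Y(0)}$. On Hermitian operators the latter
is a positive semidefinite symmetric form. The order parameter is
$\psi(x)=\xp{b_x}>0$, with Fourier components
$\psi_\bq=L^{-d}\sum_xe^{-i\bq\cdot x}\psi(x)$, so that $\psi_0^2$ is the coherent
density of the sample. The connected static Green's function splits as
$-G=\chi+\chi^\parallel$, where
\be
\chi(x,y)=(\phi_x,\phi_y),\qquad\chi^\parallel(x,y)=(\sigma_x,\sigma_y).
\ee
The phase mode resides in $\chi$, and we put
$\chi_\bk=L^{-d}\sum_{x,y}e^{i\bk\cdot(x-y)}\chi(x,y)$. Note that
$-G(\bk,0)\ge\chi_\bk$.

The superfluid density is defined independently, by the response to a vector
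potential. With the current $j_e=it_e(b_x^\dagger b_{x'}-b_{x'}^\dagger b_x)$ and
$K_e=2t_e\xp{b_x^\dagger b_{x'}}$, the response kernel is
\begin{align}
\Lambda(e,e')&=K_e\delta_{ee'}-(j_e,j_{e'}),\\
\rho_{\mu\nu}(\bq)&=L^{-d}\!\!\sum_{e\parallel\mu,\;e'\parallel\nu}\!\!
e^{i\bq\cdot(\br_e-\br_{e'})}\Lambda(e,e'),
\end{align}
where $\br_e$ is the midpoint of $e$. The tensor $\rhos=\rho(0)$ is the helicity
modulus \cite{Fisher1973} in the field $h$, that is, the curvature of the free
energy density under a uniform twist.

(A) \emph{Our central result is that in every sample, for $k\le ch$,}
\be\label{main}
\frac{\psi_0^2}{\chi_\bk}=h\psi_0+\bk\cdot\rhos\bk+R,\qquad |R|\le Ch^{-7}k^4 .
\ee
\emph{Moreover, for every real unit vector $\ba$ and every $\bq$,}
\be\label{transverse}
|\ba\cdot\rho(\bq)\ba-\ba\cdot\rhos\ba|\le Ch^{-7}q^2 .
\ee

Choosing $\ba\perp\bq$ shows that $\rhos$ in \eqref{main} is the superfluid density
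of the transverse response. For scalar $\rhos$ and $L\to\infty$, \eqref{main} says
that $\psi_0^2/\rhos$ is the limit of $k^2/(\chi_\bk^{-1}-\chi_0^{-1})$. This is
\eqref{mueller} with the gap of the phase mode subtracted. The relation also holds
with $\psi_0$, $\chi_\bk$ and $\rhos$ each replaced by its ensemble average.

In real space, $\chi(x,y)\ge0$, and the relation becomes a sum rule:
\be\label{sumrule}
\ba\cdot\rhos\ba=\frac{h^2}{2L^d}\sum_{x,y}[\ba\cdot(x-y)]^2\chi(x,y),
\ee
up to an error at most $Ch^{-3}L^2e^{-ch^2L}$. Here $x-y$ is the shortest
displacement on the torus. No spontaneous order is needed, so (A) applies equally
to two-dimensional films at finite temperature and at critical points.

The other two results concern $h\to0$. They assume a condensate, as
\eqref{mueller} does:
\be\label{psistar}
\psi_*:=\lim_{h\to0}\lim_{L\to\infty}\psi_0>0 .
\ee
Limits are taken along subsequences where necessary. In (B), $\psi_0$ is ensemble
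averaged.

(B) \emph{Let $d=2$ and $t_e=t$. Let the $V_x$ be independent and identically
distributed, with $V_x>2dt$ at some nonzero concentration, however small. If
$\psi_*>0$, then there are arbitrarily small $\bk\neq0$ with}
\be\label{diverge}
\lim_{h\to0}\liminf_{L\to\infty}\big[-\avg{G(\bk,0)}\big]=\infty .
\ee
\emph{The same holds in $d\ge3$ if this potential is continued as a constant
along the other $d-2$ axes.}

Thus \eqref{mueller}, read with $h\to0$ first, is false for these superfluids.
They include two-dimensional ground states with dilute strong impurities and
three-dimensional condensates with columnar defects.

(C) \emph{For any sequence of samples with $\psi_*>0$ and any direction $\ba$, let
$\rho_*=\limsup_{h\to0}\limsup_{L\to\infty}\ba\cdot\rhos\ba$. Then for every
$\lambda>0$,}
\be\label{ineq}
\liminf_{k\to0}\liminf_{L\to\infty}k^2\chi_{k\ba}\Big|_{h=\lambda k^2}
\ge\frac{\psi_*^2}{\lambda\psi_*+\rho_*} .
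\ee

In (B) and (C), the momentum is approximated by allowed ones as $L\to\infty$. For
$\lambda\to0$ the right side of \eqref{ineq} is Josephson's value. Bogoliubov's
theorem \cite{Bogoliubov1962} has the mean of $K_e$ in place of $\rho_*$. That mean
plays the role of the total density, and it is never smaller than $\rho_*$.

\paragraph{Derivation:---}
Gauge invariance expresses $\chi_\bk$ through the \emph{longitudinal} current
response. The real task is to show that $\Lambda$ is short ranged, so that
longitudinal and transverse responses have the same limit. We obtain this from a
sign rule of Lee-Yang type.

(i) \emph{Ward identities.} Replace $b_x^\dagger b_{x'}$ by
$e^{iA_e}b_x^\dagger b_{x'}$, likewise its adjoint, and $\sigma_x$ by
$\sigma_x\cos\alpha_x+\phi_x\sin\alpha_x$. Since $H$ is real,
$\xp{j_e}=\xp{\phi_x}=0$. To second order the free energy changes by
\be
F_2(A,\alpha)=\tfrac12A\Lambda A-h\sum_{e,y}A_e(j_e,\phi_y)\alpha_y
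+\tfrac12\alpha Q\alpha,
\ee
with $Q(x,y)=h\psi(x)\delta_{xy}-h^2\chi(x,y)$. The unitary map
$b_x\to e^{i\theta_x}b_x$ gives $F_2(\nabla\theta,\alpha-\theta)=F_2(0,\alpha)$,
where $\nabla_e\theta=\theta_{x'}-\theta_x$. Setting $\alpha=\theta$, or collecting
the terms bilinear in $\alpha$ and $\theta$, yields
\begin{gather}
Q=\nabla^T\Lambda\nabla,\label{W1}\\
h\sum_x\theta_x\chi(x,y)=\theta_y\psi(y)+\sum_e\nabla_e\theta\,(j_e,\phi_y).
\label{W2}
\end{gather}
In particular $h\sum_x\chi(x,y)=\psi(y)$.

(ii) \emph{Zeros of the partition function.} Replace $h\sigma_x$ by
$z_xb_x^\dagger+w_xb_x$ with independent complex sources. Also insert finitely many
pulses $1+s\,b^\dagger_x$ or $1+s\,b_x$ at given imaginary times, each with its own
variable $s$. We claim that the resulting partition function $Z$ is \emph{stable},
meaning that it has no zero when all its variables have positive real part. Such
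theorems are classical for quantum spins \cite{Suzuki1971}. We adapt the polynomial
method of Lieb and Sokal \cite{Lieb1981} to \eqref{H}.

Represent $b_x^\dagger=\zeta_x$ and $b_x=\partial_x=\partial/\partial\zeta_x$. If a
polynomial $f$ is stable, factorizing it in $\zeta_x$ shows that
$\re(\partial_xf/f)\ge0$. Hence
\be\label{gate}
(1+u\partial_x)f=uf\,(u^{-1}+\partial_xf/f)\neq0
\ee
whenever $\re u>0$. Multiplication by $1+u\zeta_x$ and positive rescalings of
$\zeta_x$ also preserve stability. So do nonzero limits, by Hurwitz's theorem.

These operations make up the Trotter product for $e^{-\beta H}$ with time step
$\epsilon$. Sources and pulses are of the stated form, hopping is \eqref{gate} with
$u=\epsilon t_e\zeta_y$ for a neighbor $y$ of $x$, and terms linear in $n_x$ are
rescalings. For the interaction, use
\be
e^{-\epsilon Un_x^2/2}=\lim_{M\to\infty}\big[(1+an_x)e^{-an_x}\big]^M,
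\ee
where $a=(\epsilon U/M)^{1/2}$ and $1+an_x$ is \eqref{gate} with $u=a\zeta_x$.

To take the trace of the Trotter product $T$, apply $T$ to the stable polynomial
$\prod_x(1+\zeta_x\omega_x/M)^M$. Then apply
$\prod_x(1+\partial_{\zeta_x}\partial_{\omega_x}/M)^M$ and let
$\zeta,\omega\to0$. The result is
\be
\sum_{\{n\}}T_{nn}\prod_x\prod_{l<n_x}(1-l/M)^2,\qquad n_x\le M,
\ee
which tends to $\mathrm{Tr}\,T$. Each new factor preserves stability. Indeed,
$g=\partial_\omega f$ is stable or zero by the Gauss-Lucas theorem, and in the
first case
\be
(1+\partial_\zeta\partial_\omega/M)f=g\,\big[f/g+\partial_\zeta g/(Mg)\big].
\ee
The bracket has nonnegative real part and is positive at positive arguments, so by
the open mapping theorem it has no zero. All approximants have nonnegative
coefficients. Their convergence at positive sources, which is Trotter's formula, is
therefore locally uniform in complex sources, and the claim follows.

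With a single pulse, $Z\propto1+s\xp{b_x}$, and similarly for $b_x^\dagger$. Thus
\be\label{herglotz}
\re\xp{b_x}\ge0,\qquad\re\xp{b_x^\dagger}\ge0
\ee
for all sources with positive real part.

(iii) \emph{Sign rule.} Return to $z_x=w_x=h/2$. By a field we mean $b_x(\tau)$ or
$b_x^\dagger(\tau)$, these being the two types. Time-ordered products $P$ of fields
have positive expectation. Define $\xp u_P=\xp{uP}/\xp P$. Then
\be\label{sign}
\begin{aligned}
\xp u_{Pv}&\le\xp u_P&&\text{if $u,v$ are of the same type,}\\
\xp u_{Pv}&\ge\xp u_P&&\text{otherwise.}
\end{aligned}
\ee
This is the Rayleigh inequality for stable polynomials \cite{Branden2007}. To
obtain it, note that $Z$ is unchanged if all variables coupled to $b^\dagger$ are
multiplied by $i$ and all those coupled to $b$ by $-i$. So $Z\ne0$ when the former
lie in the upper half plane and the latter in the lower one. Within this domain,
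send the pulses belonging to $P$ to infinity and the sources to $h/2$. By Hurwitz's
theorem, the real polynomial
\be
\xp P+s\xp{Pu}+s'\xp{Pv}+ss'\xp{Puv}
\ee
has no zero with $s,s'$ in their respective half planes. Its zeros form the graph
of a real M\"obius map $s\mapsto s'$ with determinant
$\xp P\xp{Puv}-\xp{Pu}\xp{Pv}$. A positive determinant preserves the two half
planes and a negative one exchanges them. This gives \eqref{sign}.

For $P=1$, the four covariances that make up $\chi$ all contribute with the same
sign:
\be\label{abs}
4\chi(x,y)=\int_0^\beta\!\rmd\tau\sum_{u,v}|\xp{u(\tau);v(0)}| ,
\ee
where $u\in\{b_x,b_x^\dagger\}$ and $v\in\{b_y,b_y^\dagger\}$. In particular,
$|\chi^\parallel(x,y)|\le\chi(x,y)$.

(iv) \emph{Local bounds.} We need
\be\label{local}
\xp{n_x^2}\le C,\qquad ch\le\psi(x)\le C .
\ee
Start from $[H,b_x]=-(Un_x+V_x)b_x+\sum_yt_{xy}b_y+h/2$. Jensen's inequality in the
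energy eigenbasis gives
\be
\beta\xp{b_x^\dagger[H,b_x]}\ge\xp{n_x}\ln\frac{\xp{n_x}}{\xp{n_x}+1}\ge-1 .
\ee
With $\nu=\max_x\xp{n_x}$, it follows for all $x$ that
\be
U\xp{n_x^2}\le(U+W+2dt)\nu+\tfrac12\sqrt\nu+\beta_0^{-1}.
\ee
At the maximizing site the left side is at least $U\nu^2$. Hence $\nu\le C$, and
both upper bounds follow.

Next, $\xp{[H,b_x]}=0$ reads
\be\label{eom}
U\xp{n_xb_x}+V_x\psi(x)=\sum_yt_{xy}\psi(y)+h/2 .
\ee
The matrix elements of $e^{-\beta H}$ are nonnegative, and
$n\le M+M^{-1/2}n^{3/2}$ for any $M>0$. Together with the Cauchy-Schwarz
inequality this gives
$0\le\xp{n_xb_x}\le M\psi(x)+M^{-1/2}\xp{n_x^2}$. For large fixed $M$,
\eqref{eom} then forces $\psi(x)\ge c$ at $h=1$. Finally,
\be
\partial_h\psi(x)=\sum_y\chi^\parallel(x,y)\le\sum_y\chi(x,y)=\psi(x)/h .
\ee
So $\psi(x)/h$ is nonincreasing in $h$, which proves \eqref{local}.

(v) \emph{Range of the propagator.} Let $r_{uv}=\xp{uv}/(\xp u\xp v)$, and let
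$u,u'$ be the creator and the annihilator in one term of $j_e$. They have opposite
types, so by \eqref{sign}, for any field $v$,
\be\label{between}
\xp v_{uu'}/\xp v\ \text{ lies between }\ r_{uv}\ \text{ and }\ r_{u'v}.
\ee
Consequently
\be
|\xp{uu';v}|\le\xp{uu'}\left[\frac{|\xp{u;v}|}{\xp u}
+\frac{|\xp{u';v}|}{\xp{u'}}\right].
\ee
Integrating over time and using \eqref{abs} and \eqref{local},
\be\label{jphi}
|(j_e,\phi_y)|\le Ch^{-1}\sum_{x\in e}\chi(x,y).
\ee
Insert this into \eqref{W2} with $\theta_x=e^{|x-y|/\xi}$, where $|x-y|$ is the
lattice distance and $\xi\ge1$. Since $|\nabla_e\theta|\le2\theta_x/\xi$ at either
end $x$ of $e$, the last term of \eqref{W2} is at most
$C(h\xi)^{-1}\sum_x\theta_x\chi(x,y)$. For $\xi=C/h^2$ with $C$ large, this is at
most half of the left side. Therefore
\be\label{decay}
\sum_xe^{|x-y|/\xi}\chi(x,y)\le2\psi(y)/h .
\ee
The idea of extracting decay from a local Ward identity goes back to Aizenman and
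Simon \cite{Aizenman1980}. For spin systems, clustering in a field has been derived
from Lee-Yang theorems by analytic continuation
\cite{Penrose1974,Froehlich2012,Rayudu2026}.

(vi) \emph{Range of the current response.} Let $uu'$ and $vv'$ be terms of
$j_e(\tau)$ and $j_{e'}(0)$. Let $\Delta$ be the largest value of $|r-1|$ among the
four pairs with one field from each term. Write
\be
X:=\frac{\xp{uu'vv'}}{\xp{uu'}\xp{vv'}}
=\frac{\xp v_{uu'}}{\xp v}\,\frac{\xp{v'}_{uu'v}}{\xp{v'}_v}.
\ee
By \eqref{between}, the first factor lies in $[1-\Delta,1+\Delta]$. By
\eqref{sign} with $v$ as a spectator, the second lies between
\be
\frac{\xp{v'}_{uv}}{\xp{v'}_v}=\frac{\xp u_{vv'}}{\xp u}\,\frac1{r_{uv}}
\ee
and the same expression with $u'$ in place of $u$. Applying \eqref{between} once
more, we find for $\Delta\le1/2$ that
\be
\frac{(1-\Delta)^2}{1+\Delta}\le X\le\frac{(1+\Delta)^2}{1-\Delta},
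\ee
and so $|X-1|\le7\Delta$.

For $\Delta>1/2$ we use $|\xp{uu';vv'}|\le C$ instead. This follows from
\eqref{local}, because $|\xp{O(\tau)O'(0)}|^2$ is at most the product of
$\xp{O^\dagger O+OO^\dagger}$ and the same quantity for $O'$. In both cases
$|\xp{uu';vv'}|\le C\Delta$. By \eqref{local}, $\Delta$ is at most $Ch^{-2}$ times
the sum of the moduli of the four covariances. So \eqref{abs} gives
\be
|(j_e,j_{e'})|\le Ch^{-2}\sum_{x\in e,\;y\in e'}\chi(x,y),
\ee
and with \eqref{decay},
\be\label{Lambdadecay}
\sum_{e'}e^{|\br_e-\br_{e'}|/\xi}\,|\Lambda(e,e')|\le Ch^{-3}.
\ee

(vii) \emph{Proof of} (A). The kernel $\Lambda$ is real and symmetric, so
$\ba\cdot\rho(\bq)\ba$ involves only $\cos[\bq\cdot(\br_e-\br_{e'})]$. By
\eqref{Lambdadecay}, the second moment of $|\Lambda|$ is at most
$Ch^{-3}\xi^2\le Ch^{-7}$. This proves \eqref{transverse}.

With $\tilde k_\mu=2\sin(k_\mu/2)$, the Fourier transform of \eqref{W1} is
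\begin{align}
Y:=h\psi_0-h^2\chi_\bk&=\tilde\bk\cdot\rho(\bk)\tilde\bk\nonumber\\
&=\bk\cdot\rhos\bk+O(h^{-7}k^4).\label{linear}
\end{align}
Here $Y\ge0$ because $\chi(x,y)\ge0$. Also $Y\le Ck^2$, because
$\Lambda\le K\le C$ as a quadratic form. Now
\be
\frac{\psi_0^2}{\chi_\bk}=h\psi_0+Y+\frac{Y^2}{h\psi_0-Y},
\ee
and $h\psi_0\ge ch^2$. For $k\le ch$ the last term is at most $Ch^{-2}k^4$, which
proves \eqref{main}. Averaging the linear identity \eqref{linear} before this step
gives the ensemble version.

For \eqref{sumrule}, sum \eqref{W1} against $[\ba\cdot(x-y)]^2$. The mixed
difference of this function along $e\parallel\mu$ and $e'\parallel\nu$ is
$-2a_\mu a_\nu$, except at separations of at least $L/2-2$, where it is $O(L^2)$.
Those terms are controlled by \eqref{Lambdadecay}.

\paragraph{Removing the field first:---}
To prove (B) we use Bogoliubov's inequality with a trial phase adapted to the
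sample. Let $B=h\sum_x\theta_x\phi_x-\sum_e\nabla_e\theta\,j_e$. Equations
\eqref{W1} and \eqref{W2} give $(B,\phi_y)=\theta_y\psi(y)$ and
\be
(B,B)=\sum_eK_e(\nabla_e\theta)^2+h\sum_x\psi(x)\theta_x^2 .
\ee
Positivity of the form $(\cdot,\cdot)$ on $\sum_xg_x\phi_x-B$ implies
$g\chi g\ge2\sum_xg_x\psi(x)\theta_x-(B,B)$. Bound $K_e$ and $\psi(x)$ in $(B,B)$
by $C$, and optimize $\theta$ in Fourier space. Adding the results for
$g_x=\cos(\bk\cdot x)$ and $\sin(\bk\cdot x)$ yields
\be\label{bogo}
\chi_\bk\ge c\sum_\bq\frac{|\psi_\bq|^2}{|\bk-\bq|^2+h},
\ee
with distances taken on the Brillouin torus. Every momentum component of the
condensate thus brings its own Goldstone singularity.

The fields $V_x$ and $\psi(x)$ are bounded. Along a subsequence of $L\to\infty$ and
then $h\to0$, their joint law therefore converges to a stationary law. The measures
$\sum_\bq\avg{|\psi_\bq|^2}\,\delta_\bq$ converge to the spectral measure $S$ of
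$\psi$ under that law. In \eqref{bogo}, replace $h$ by a fixed small number, take
the limits, and let that number decrease to zero. The limit in \eqref{diverge} is
then at least
\be\label{potential}
c\int\frac{S(\rmd\bq)}{|\bk-\bq|^2}
=2c\int_0^\infty\frac{S(D_r(\bk))}{r^3}\,\rmd r ,
\ee
where $D_r(\bk)$ is the ball of radius $r$ around $\bk$.

In both cases of (B), $S$ is carried by a plane. The differentiation theorem for
measures (Theorem 2.12 of \cite{Mattila1995}) states that
$\lim_{r\to0}r^2/S(D_r(\bk))$ is finite for $S$-almost every $\bk$ in that plane.
At all these $\bk$, \eqref{potential} is infinite.

It remains to show that $S$ has weight in every set $0<q<q_0$. We argue as in the
proof that stealthy point processes have bounded holes \cite{Ghosh2018}. Suppose
that $S$ has no weight there. Choose $f\ge0$ with $\sum_xf(x)=1$ and Fourier
transform supported in $q<q_0$. A normalized squared modulus of a smooth
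band-limited function will do. Then
\be
\avg{|f*\psi(x)-f*\psi(0)|^2}
=\int|\hat f|^2\,|e^{i\bq\cdot x}-1|^2S(\rmd\bq)=0 ,
\ee
so $f*\psi$ is almost surely constant in space.

On the other hand, for some $V_1>2dt$ there are almost surely arbitrarily large
cubes in which $V_x\ge V_1$. Inside them, \eqref{eom} at $h\to0$ gives
$\psi(x)\le(2dt/V_1)\max_y\psi(y)$, the maximum running over the neighbors of $x$.
So $\psi$ decays exponentially into these cubes, and $\inf_xf*\psi(x)=0$. The
constant must then vanish. Its mean is $\psi_*>0$, a contradiction, and (B) is
proved.

The bound \eqref{potential} is lower semicontinuous in $\bk$. It therefore exceeds
any given number on an open neighborhood of each singular momentum, and discarding
a null set of momenta does not rescue \eqref{mueller}.

\paragraph{Removing the field with the momentum:---}
Result (C) concerns $k\sim\sqrt h$, far outside the range of \eqref{main}. We reach
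this regime by showing that $\Gamma(h)=1/\chi_\bk$ is asymptotically concave in $h$.

Add $-\eta\sum_xg_x\phi_x$ to $H$, once with $g_x=\cos(\bk\cdot x)$ and once with
$g_x=\sin(\bk\cdot x)$. Let $\Pi(h,\eta)$ be the sum of the two pressures
$(\beta L^d)^{-1}\ln Z$. It is jointly convex in $(h,\eta)$ and even in $\eta$, and
$\partial_h\Pi(h,0)=2\psi_0$.

For complex $|\eta|<h$, the sources $(h\pm i\eta g_x)/2$ have positive real part.
By \eqref{herglotz} and Carath\'eodory's inequality, the $n$th Taylor coefficients
of $\xp{b_x}$ and $\xp{b_x^\dagger}$ in $\eta$ have modulus at most
$2\psi(x)/h^n$. Hence, for $|\eta|\le h/2$,
\be\label{taylor}
\Pi(h,\eta)=\Pi(h,0)+\frac{\eta^2}{2\Gamma(h)}+O(\eta^4/h^3),
\ee
uniformly in the sample and in $\bk$.

Fix $\lambda=\lambda_1<\lambda_2<\lambda_3$ with $\lambda_2\psi_*>\rho_*$. Put
$h_i=\lambda_ik^2$ and $\Gamma_i=\Gamma(h_i)$, and define $p\in(0,1)$ by
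$h_2=ph_1+(1-p)h_3$. By $\chi_\bk\le\psi_0/h$ and the $\bq=0$ term of
\eqref{bogo}, each $\Gamma_i/k^2$ is bounded above and below as $L\to\infty$. The
constants may now depend on $\psi_*$ and the $\lambda_i$.

Let $\tilde\Gamma=p\Gamma_1+(1-p)\Gamma_3$. For small $s>0$, apply convexity to the
collinear points $(h_1,s\Gamma_1)$, $(h_2,s\tilde\Gamma)$ and $(h_3,s\Gamma_3)$.
With \eqref{taylor} this gives
\be
\frac{s^2\tilde\Gamma^2}{2\Gamma_2}\le\frac{s^2\tilde\Gamma}2
+2h_2\,\delta\psi+Cs^4k^2 .
\ee
Here $\delta\psi=\psi_0(h_3)-\psi_0(h_1)$, and the middle term bounds the convexity
defect of $\Pi(h,0)$. It follows that
$\tilde\Gamma/\Gamma_2\le1+C(s^2+\delta\psi/s^2)$. By \eqref{psistar},
$\delta\psi\to0$ as $L\to\infty$ and then $k\to0$. Letting $s\to0$ last,
\be\label{concave}
p\Gamma_1+(1-p)\Gamma_3\le\Gamma_2+o(k^2).
\ee

We know that $\Gamma_3\ge h_3/\psi_0(h_3)$. The sum rule \eqref{sumrule}, together
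with $\chi(x,y)\ge0$ and $1-\cos u\le u^2/2$, gives
$h^2\chi_\bk\ge h\psi_0-\bk\cdot\rhos\bk$ for all $\bk$ as $L\to\infty$. Use this
at $h_2$ and insert both bounds into \eqref{concave}. The result is
\be
p\limsup\frac{\Gamma_1}{k^2}\le\frac{p\lambda}{\psi_*}
+\frac{\rho_*}{\psi_*^2}\,\frac1{1-\rho_*/(\lambda_2\psi_*)} .
\ee
Sending $\lambda_3\to\infty$ makes $p\to1$. Sending $\lambda_2\to\infty$ afterwards
proves \eqref{ineq}.

\paragraph{Comparison with perturbation theory:---}
The three orders of limits can be followed explicitly for a weakly interacting gas
in the continuum, with $m=1$. This formal calculation is an illustration and plays
no part in the proofs. Linearizing the Gross-Pitaevskii equation in the field $h$
gives $\chi^{-1}=-\nabla^2+(\nabla^2\psi+h)/\psi$. Write $\psi=\psi_0(1+u)$,
$\kappa^2=h/\psi_0$ and $E_\bq=q^2+\kappa^2$. To second order in the condensate
deformation $u$,
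\be\label{born}
\frac1{\avg{\chi_\bk}}=E_\bk+\sum_\bq\avg{|u_\bq|^2}
\left[E_\bq-\frac{E_\bq^2}{E_{\bk+\bq}}\right].
\ee

At fixed $h$, expansion in $\bk=k\ba$ reproduces \eqref{main} with
\be
\ba\cdot\rhos\ba=\nc\Big[1-4\sum_\bq\avg{|u_\bq|^2}\,
\frac{(\ba\cdot\bq)^2}{q^2+\kappa^2}\Big].
\ee
The same value results from minimizing
$\psi^2(\ba+\nabla\varphi)^2+h\psi\varphi^2$, averaged over space, which gives the
helicity modulus. For isotropic disorder and $h\to0$ it becomes $\nc(1-4V_2/d)$
with $V_2=\sum_\bq\avg{|u_\bq|^2}$, the known depletion
\cite{Huang1992,Mueller2015}.

If instead $\kappa\to0$ at fixed $\bk$, the last term of \eqref{born} diverges
logarithmically in $d=2$ at $\bq=-\bk$, as \eqref{bogo} demands. In $d=3$ with
short-range disorder this singularity is integrable, and its contribution is
subleading at small $k$. A count of powers of $k$ therefore does not reveal the
problem. Finally, for $h=\lambda k^2$ the region $q\lesssim k$ contributes only
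$o(k^2)$, and \eqref{ineq} is an equality to this order.

\paragraph{Summary:---}
In a symmetry-breaking field, the inverse phase propagator of the Bose-Hubbard
model obeys the Josephson relation \eqref{main}, with the coherent density and the
transverse superfluid density. This holds sample by sample and without any small
parameter in the Hamiltonian. The order of limits is essential: with the field
removed first, the averaged relation \eqref{mueller} fails for planar and columnar
disorder. With the field removed in proportion to $k^2$, Josephson's value remains
a rigorous lower bound.

We have not proved equality in \eqref{ineq}, and we have neither proved nor refuted
\eqref{mueller} in its original order of limits for short-range disorder in $d=3$.
The powers of $h$ in our error bounds are not expected to be optimal. For numerical
work, \eqref{sumrule} offers a way to obtain $\rhos$ from a nonnegative
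one-particle correlation function, without extrapolating an infrared residue.

\end{document}
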